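\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Canonical Metrics on the Moduli Space by Cauchy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{lsy2} Liu, Sun and Yau determined the geometry at infinity of three
complete K\"ahler metrics on the Teichm\"uller space: the Ricci metric, the
perturbed Ricci metric and the K\"ahler-Einstein metric. All three have bounded
geometry, and the second has negatively pinched Ricci and holomorphic sectional
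curvatures. They also compared the classical invariant metrics and deduced a
stability theorem on the moduli space. Their proofs use the curvature formulas
and the term by term boundary estimates of \cite{lsy1}, minimal surfaces, the
K\"ahler-Ricci flow, a long fourth order estimate, and Thurston's classification
of mapping classes. The purpose of this paper is to prove all the theorems stated
in the introduction of \cite{lsy2} without these tools. No result of
\cite{lsy1} or \cite{lsy2} is assumed.

The main point is that the curvature tensors of the Ricci metric and its
perturbations never have to be computed. In a Bers chart, the matrix
$h(0)^{-1}h(z)$ formed from the Weil-Petersson metric $h$ is a quotient of two
derivatives of a Bers embedding. The Cauchy estimates therefore bound every
derivative of $h$ by a multiple of $h$ itself. Such bounds control the Ricci
form, and they survive the addition of metrics. They allow us to differentiate
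the classical leading term of $h$ at the boundary. The sign of the Ricci
curvature then comes from the convexity of $\log(ax^{-2}+bx^{-3})$.

There are four further sections. Section 2 compares the classical metrics.
Section 3, which contains the main simplification, treats the Ricci and the
perturbed Ricci metrics. Stability is proved in Section 4, and the derivatives of
the K\"ahler-Einstein metric are estimated in Section 5.

To state the results, let $\T$ and $\M$ be the Teichm\"uller space and the moduli
space in genus $g\geq2$, and put $n=3g-3$. We write $\tau=-\Ric(h)$ for the Ricci
metric and $\kappa$ for the complete K\"ahler metric with
$\Ric(\kappa)=-\kappa$. Two metrics are \emph{equivalent} if each is at most a
constant multiple of the other. A metric on $\T$ has \emph{bounded geometry} if
it is complete, its injectivity radius is positive, and its curvature and each
covariant derivative of its curvature are bounded.

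\begin{theorem}\label{A}
The Carath\'eodory, Kobayashi, Bergman and K\"ahler-Einstein metrics on $\T$ are
equivalent.
\end{theorem}

\begin{theorem}\label{B}
For every $C\geq0$, the metric $\tau+Ch$ is equivalent to the Kobayashi metric
and has bounded geometry.
\end{theorem}

\begin{theorem}\label{C}
For every sufficiently large $C$, the Ricci curvature and the holomorphic
sectional curvature of $\tau+Ch$ lie between two negative constants.
\end{theorem}

Let $\bar\M$ be the Deligne-Mumford compactification, regarded as an orbifold.
Let $D=\bar\M\setminus\M$ and $\bar E=\Omega^1_{\bar\M}(\log D)$.

\begin{theorem}\label{D}
The class $c_1(\bar E)$ is positive, and $\bar E$ is Mumford stable for this
polarization.
\end{theorem}

\begin{theorem}\label{E}
The metric $\kappa$ has bounded geometry.
\end{theorem}

Theorem \ref{B} includes all derivatives of the curvature, and in Theorem \ref{D}
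we test all coherent subsheaves. In \cite{lsy2} these two results are proved for
the curvature itself and for subbundles.

We now explain what is taken from earlier work. The use of Cauchy estimates on the
quasi-Fuchsian space is due to McMullen \cite{mc}. Burns, Masur and Wilkinson
\cite{bmw} applied it to the derivatives of $h$, with a loss of powers of the
systole. The sharp bound, our Proposition \ref{key}, is essentially a theorem of
Wolpert \cite{w4}, who proved it by elliptic estimates for the variations of the
hyperbolic metric and of the harmonic projection. We show that Cauchy estimates
give the sharp bound in a few lines, and that Theorems \ref{B} and \ref{C} follow
from it by taking limits. The product form of $\tau$ at the boundary was
obtained by Melrose and Zhu \cite{mz} from a complete asymptotic expansion of
$h$. We need only the leading term of $h$, with no control of the derivatives of
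the error.

For Theorems \ref{A} and \ref{E} the closest work is that of Yeung \cite{y1,y2},
who also argues inside a single Bers chart. Section 2 follows him and
\cite{lsy2}. Section 5 combines his localization with Calabi's identity in the
form found by Phong, Sesum and Sturm \cite{pss}, with a cut-off as in Sherman and
Weinkove \cite{sw}. These two short sections streamline known methods. In Section
4, semistability is the argument of Kobayashi and L\"ubke \cite{ko} with cut-off
functions in the spirit of \cite{lsy2}; see \cite{gu} for general log canonical
pairs. For strict stability we replace the study of subgroups of the mapping
class group in \cite{lsy2} by the well-known strict convexity of the $L^1$ norm
on quadratic differentials.

\section{The Bers Charts and the Classical Metrics}

In this section we compare each classical metric with the Euclidean metric of a
Bers embedding.

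For a K\"ahler metric $G$ we write $G(v)=G(v,\bar v)$ and
$\Ric(G)_{i\bar j}=-\partial_i\partial_{\bar j}\log\det G$. We put
$R_G(v)=R(v,\bar v,v,\bar v)$, with the sign for which the hyperbolic plane has
$R_G<0$. The Kobayashi norm is denoted by $\|v\|$ and is normalized to be $|v|$ at
the center of the unit disk. In Sections 2, 3 and 5, the constants $c$, $A_i$ and
those implied by $\lesssim$ and $\asymp$ are positive and depend only on $g$,
unless we say otherwise.

We use the following four classical facts. A fifth is stated in Section 3.

\begin{enumerate}
\item[(F1)] (Bers, Nehari, Ahlfors-Weill; see \cite[\S2]{mc} and \cite{aw}.)
For $Y\in\T$ let $Q(\bar Y)=\bar{T^*_Y\T}$ be the space of holomorphic quadratic
differentials on the conjugate surface, with the hyperbolic sup norm
$\|\cdot\|_\infty$. The Bers embedding $\beta_Y:\T\to Q(\bar Y)$ sends $Y$ to $0$.
It is a biholomorphism onto a domain lying between the balls of radii $1/2$ and
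$3/2$ about $0$. The derivative
\[
D_X\beta_Y:T_X\T\to\bar{T^*_Y\T}
\]
is holomorphic in $X$ and antiholomorphic in $Y$. Indeed, $\beta_Y(X)$ is the
quasi-Fuchsian projective structure on $\bar Y$, which is holomorphic in
$(X,\bar Y)$, minus the Fuchsian one, which does not involve $X$. Finally,
$-2D_X\beta_X$ is the Weil-Petersson Hermitian form $h$ at $X$.

\item[(F2)] (Royden \cite{ro}.) The dual of the Kobayashi norm on
$T_X^*\T=Q(X)$ is $\int_X|\varphi|$.

\item[(F3)] (Wolpert \cite{w1}.) We have $\tau\geq ch$ and
$R_h(v)\leq-c\,h(v)^2$.

\item[(F4)] (Cheng-Yau \cite{cy}, Mok-Yau \cite{my}, Yau \cite{yau}.) The metric
$\kappa$ exists and is unique, so it descends to $\M$. By Yau's Schwarz lemma,
$|df|_\kappa\lesssim\sup|f|$ for every holomorphic function $f$ on $\T$.
\end{enumerate}

Let $B_r\subset\mathbb C^n$ be the Euclidean ball of radius $r$ about $0$. Any
norm on $\mathbb C^n$ is comparable to some Hermitian norm, with constants
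depending only on $n$. Hence there is $R=R(n)$ such that, for each $X\in\T$, some
linear isomorphism $L:Q(\bar X)\to\mathbb C^n$ satisfies
\[
\bar{B_1}\subset\Omega:=L\beta_X(\T)\subset B_R.
\]
We call any such map $z=L\circ\beta_X$ a \emph{Bers chart} centered at $X$, and we
use it to identify $\T$ with $\Omega$.

\medskip
{\bf Proof of Theorem \ref{A}.} Fix a Bers chart. Linear functions on $B_R$ and
affine disks in $B_1$ show that, for a vector $v$ at a point of $B_{1/2}$,
\begin{equation}\label{kob}
|v|/R\leq\|v\|_{\mathrm{Car}}\leq\|v\|\leq2|v|.
\end{equation}

The squared Bergman norm of a vector $v$ at $0$ is
\[
\frac{\sup\{|df(v)|^2:\ f(0)=0\}}{\sup|f(0)|^2},
\]
where $f$ runs over the holomorphic functions of norm one in $L^2(\Omega)$. By the
Cauchy estimates on $B_1$, the numerator is $\lesssim|v|^2$ and the denominator is
$\lesssim1$. Multiples of the functions $\langle z,v\rangle$ and $1$ give the
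opposite inequalities.

Next, (F4) applied to $z_1,\dots,z_n$ gives $\kappa\gtrsim I$, where $I$ is the
Euclidean metric. The function $u=\log\det\kappa$ satisfies
$u_{i\bar j}=\kappa_{i\bar j}$, and $b=-(n+1)\log(1-|z|^2)$ satisfies
$\det(b_{i\bar j})=(n+1)^ne^b$. The difference $u-b$ attains a maximum in $B_1$.
At that point $\kappa\leq(b_{i\bar j})$, so $e^{u-b}\leq(n+1)^n$ there and hence
on all of $B_1$. Thus $\det\kappa\lesssim1$ on $B_{1/2}$, and
\begin{equation}\label{ke}
\kappa\asymp I\quad\text{on }B_{1/2}.
\end{equation}
Every point is the center of a Bers chart, so the theorem follows. \qed

\begin{lemma}\label{crit}
Let $G$ be a K\"ahler metric on $\T$ and let $0<r<1$. Suppose that $G$, $G^{-1}$
and each derivative of $G$ are bounded on $B_r$, uniformly over all Bers charts.
Then $G$ has bounded geometry.
\end{lemma}

{\bf Proof.} The curvature and its covariant derivatives are polynomials in $G$,
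$G^{-1}$ and the derivatives of $G$, so they are bounded. The coefficients of the
geodesic equation are uniformly bounded in $C^2$. Thus $\exp_0$ is defined on a
ball of fixed radius, which gives completeness, and its second derivatives are
uniformly bounded there. Since $d\exp_0$ is the identity at the origin, $\exp_0$
is an embedding on a smaller ball of fixed radius. \qed

\section{The Curvature of the Ricci and the Perturbed Ricci Metrics}

In this section we prove Theorems \ref{B} and \ref{C}. We first bound the
derivatives of $h$ and $\tau$, without looking at the boundary of $\M$. These
bounds will turn uniform convergence of potentials into smooth convergence of
metrics. Below, $\partial^\alpha$ is a derivative in the real coordinates, so it
takes Hermitian matrices to Hermitian matrices.

\begin{definition}
A smooth Hermitian form $G$ on $\T$ is \emph{tame} if there are constants
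$c_\alpha$ such that $|\partial^\alpha G(0)|\leq c_\alpha$ for all
$|\alpha|\geq0$ in every Bers chart. A metric $G$ is \emph{regular} if there are
constants $c_\alpha$ such that, in every Bers chart,
\[
-c_\alpha G(0)\leq\partial^\alpha G(0)\leq c_\alpha G(0).
\]
\end{definition}

\begin{prop}\label{key}
The Weil-Petersson metric is regular.
\end{prop}

{\bf Proof.} Fix a Bers chart. For $z,w\in\Omega$ let $H(z,w)$ be the matrix of
$-2D_z\beta_w$ in the frames $\partial/\partial z_i$ and $d\bar w_j$. By (F1), $H$
is holomorphic in $(z,\bar w)$ and $H(z,z)=h(z)$. These two properties determine
$H$, and $H(w,z)^*$ has them too. So $H(z,w)=H(w,z)^*$. In our chart $\beta_0$ is
the linear map $L^{-1}$, so $H(z,0)=h(0)$ for all $z$. Hence $H(0,w)=h(0)$ for all
$w$, and
\begin{equation}\label{quot}
P(z,w):=h(0)^{-1}H(z,w)=(D_0\beta_w)^{-1}\,D_z\beta_w.
\end{equation}

We bound both factors for $z,w\in B_{1/12}$. Since $\|\beta_w\|_\infty\leq3/2$ on
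$B_1$, the Cauchy estimate gives
\[
\|D_z\beta_w(v)\|_\infty\leq3|v|.
\]
As $\beta_w(w)=0$, this implies $\|\beta_w(0)\|_\infty\leq1/4$. Therefore
$\beta_w^{-1}$ is defined on the ball of radius $1/4$ about $\beta_w(0)$. It takes
values in $B_R$, so the Cauchy estimate gives
\[
|(D_0\beta_w)^{-1}\varphi|\leq4R\,\|\varphi\|_\infty.
\]
Thus $P$ has Euclidean operator norm at most $12R$ on $B_{1/12}\times B_{1/12}$.
Since $P$ is holomorphic in $(z,\bar w)$, a third Cauchy estimate bounds the
matrix
\[
h(0)^{-1}\partial^\alpha h(0)=\partial^\alpha\big(P(z,z)\big)\big|_{z=0}
\]
by a constant $c_\alpha$. In particular its eigenvalues have modulus at most
$c_\alpha$. These are exactly the eigenvalues of the Hermitian form
$\partial^\alpha h(0)$ with respect to $h(0)$. \qed

\begin{rem}
The symmetry of $H$ is a form of McMullen's reciprocity \cite{mc}, and the
identity $H(z,0)=h(0)$ is the normality of Bers coordinates \cite{w2}. The matrix
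$h(0)$ degenerates when $X$ has short geodesics. This causes no loss, because the
last step uses only eigenvalues.
\end{rem}

\begin{lemma}\label{tame}
\begin{enumerate}
\item If $G$ is regular, then $\Ric(G)$ is tame, with constants depending only on
$n$ and the constants of $G$.
\item Let $G$ be tame and let $\psi:U\to\T$ be holomorphic, where
$U\subset\mathbb C^n$ is open. Then $\psi^*G$ is bounded in $C^k$ on each compact
set $K\subset U$, in terms of $k$, $K$, $U$ and the constants of $G$ alone.
\end{enumerate}
\end{lemma}

{\bf Proof.} A derivative of $\log\det G$ of positive order is a universal linear
combination of traces of products of the matrices
$G^{-1/2}(\partial^\alpha G)G^{-1/2}$. At $0$ these have norm at most $c_\alpha$,
which proves (1). To estimate the derivatives of $\psi^*G$ at $p\in K$, use a Bers
chart centered at $\psi(p)$. In this chart $|\psi|\leq R$, so (2) follows from the
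Cauchy estimates and the chain rule. \qed

\medskip
In particular $\tau$ is tame. Since $h$ is regular and $h\lesssim\tau$, it is tame
as well.

We now state the only information about the boundary that we need. A stable curve
with $m$ nodes is the origin of a uniformizing chart
$(t,s)\in\mathbb C^m\times\mathbb C^{n-m}$ of $\bar\M$, in which
$D=\{t_1\cdots t_m=0\}$. Put $y_k=-\log|t_k|$.

\begin{enumerate}
\item[(F5)] (Wolpert \cite[\S3]{w3}, refining Masur \cite{ma}; see also
\cite{dw,ya}.) There are a constant $c_0>0$ and a smooth K\"ahler metric $h'$ in
the variables $s$, namely the Weil-Petersson metric of the stratum, such that
\[
h=(1+o(1))\Big(h'+c_0\sum_{k=1}^m\frac{|dt_k|^2}{|t_k|^2y_k^3}\Big)
\]
as quadratic forms when $t\to0$, uniformly for small $s$.
\end{enumerate}

The finer error term in \cite{w3} refers to specially adapted plumbing
coordinates. The statement above does not depend on that choice. A smooth change
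of coordinates which multiplies each $t_k$ by a nonvanishing function changes the
model metric by a factor $1+o(1)$.

\begin{lemma}\label{limit}
Every sequence in $\T$ has a subsequence $X_\nu$ with the following property.
There are a polydisk $U\subset\mathbb C^m\times\mathbb C^{n-m}$ about $0$ with
coordinates $(\zeta,s)$, local biholomorphisms $\psi_\nu:U\to\T$, points
$p_\nu\to0$ with $\psi_\nu(p_\nu)=X_\nu$, and positive numbers
$\epsilon_{k\nu}\to0$, such that, with $x_k=1+\operatorname{Re}\zeta_k$,
\begin{align}
\psi_\nu^*h&=(1+o(1))\Big(h'+\sum_k\epsilon_{k\nu}\frac{|d\zeta_k|^2}{x_k^3}\Big)
&&\text{uniformly,}\label{limh}\\
\psi_\nu^*\tau&\longrightarrow\tau_\infty:=\tau'+\frac34\sum_k
\frac{|d\zeta_k|^2}{x_k^2}&&\text{in }C^\infty_{\mathrm{loc}}.\label{limt}
\end{align}
Here $\tau'=-\Ric(h')$, and $\tau_\infty$ is positive definite.
\end{lemma}

{\bf Proof.} Since $\bar\M$ is compact, we may assume that $X_\nu$ has coordinates
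$(t^\nu,s^\nu)\to0$ in a chart as above. We allow $m=0$, in which case $h'=h$. On
$U=\{|\zeta_k|<1/2,\ |s_j|<\delta\}$ put
\[
t_k=t_k^\nu\exp(-y_k^\nu\zeta_k),\qquad p_\nu=(0,s^\nu).
\]
As $U$ is simply connected, the map $(\zeta,s)\mapsto(t,s)$ lifts to a local
biholomorphism $\psi_\nu:U\to\T$ with $\psi_\nu(p_\nu)=X_\nu$. We have
$y_k=y_k^\nu x_k$ and $dt_k/t_k=-y_k^\nu d\zeta_k$. So (F5) becomes \eqref{limh},
with $\epsilon_{k\nu}=c_0/y_k^\nu$. It follows that
\[
\log\det\psi_\nu^*h-\sum_k\log\epsilon_{k\nu}\longrightarrow
\log\det h'-3\sum_k\log x_k
\]
uniformly. Taking complex Hessians, we get \eqref{limt} in the sense of
distributions. By Lemma \ref{tame}(2) and the Arzel\`a-Ascoli theorem, the
convergence is smooth. Finally $\tau\geq ch$ gives $\tau'\geq ch'>0$ in the
limit. \qed

\medskip
At $p_\nu$ we have $|d\zeta_k|=|dt_k|/(|t_k|y_k)$, and the construction applies to
every sequence $(t^\nu,s^\nu)\to0$. Hence, near the origin of each chart and with
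constants depending on the chart,
\begin{equation}\label{poin}
\tau\asymp\sum_k\frac{|dt_k|^2}{|t_k|^2y_k^2}+|ds|^2.
\end{equation}

\medskip
{\bf Proof of Theorem \ref{B}.} Since $\tau$ is tame, \eqref{kob} gives
$\tau(v)\lesssim\|v\|^2$. If the opposite inequality fails, there are vectors
$v_\nu$ with $\tau(v_\nu)=1$ and $\|v_\nu\|\to\infty$. Apply Lemma \ref{limit} to
their base points and write $v_\nu=\psi_{\nu*}w_\nu$, with $w_\nu$ based at
$p_\nu$. The $w_\nu$ are bounded because $\tau_\infty>0$. Holomorphic maps do not
increase the Kobayashi norm, so $\|v_\nu\|$ is bounded, a contradiction.

Thus $\tau\asymp\|\cdot\|^2$. For fixed $C\geq0$, the metric $\tau+Ch$ is tame and
equivalent to $\tau$. By \eqref{kob} and Lemma \ref{tame}(2), applied to the
inclusion of $B_1$, it satisfies the hypotheses of Lemma \ref{crit} on $B_{1/2}$.
\qed

\medskip
In view of Theorem \ref{B}, the following statement implies Theorem \ref{C}.

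\begin{theorem}\label{neg}
There are $C_0,c_1>0$ such that, for all $C\geq C_0$, the metric $G=\tau+Ch$
satisfies
\[
\tfrac12\tau\leq-\Ric(G)\leq2\tau\qquad\text{and}\qquad
R_G(v)\leq-c_1\tau(v)^2.
\]
\end{theorem}

{\bf Proof.} The metric $\tau$ is regular, since it is tame and
$\tau(0)\gtrsim I$ in every Bers chart. Adding the inequalities for $\tau$ and for
$Ch$, we see that $G$ is regular with constants \emph{independent of} $C$. So
$\Ric(G)$ is tame with constants independent of $C$.

Suppose that the first assertion fails for $G_\nu=\tau+C_\nu h$ at $X_\nu$, where
$C_\nu\to\infty$. Apply Lemma \ref{limit}. Since
$\tau'+C_\nu h'=(1+o(1))C_\nu h'$, we have locally uniformly
\[
\psi_\nu^*G_\nu=(1+o(1))\Big(C_\nu h'+\sum_k\lambda_{k\nu}\,
\frac{a_{k\nu}x_k+1-a_{k\nu}}{x_k^3}\,|d\zeta_k|^2\Big),
\]
where $\lambda_{k\nu}=\frac34+C_\nu\epsilon_{k\nu}$ and
$a_{k\nu}=3/(4\lambda_{k\nu})$. We may assume that $a_{k\nu}\to a_k\in[0,1]$. Up to
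additive constants, $\log\det\psi_\nu^*G_\nu$ then converges locally uniformly to
\[
\log\det h'-3\sum_k\log x_k+\sum_k\log(a_kx_k+1-a_k).
\]
Taking complex Hessians and using Lemma \ref{tame}(2) as before, we obtain
\[
-\psi_\nu^*\Ric(G_\nu)\longrightarrow\tau_\infty-\frac14\sum_k
\Big(\frac{a_k}{a_kx_k+1-a_k}\Big)^2|d\zeta_k|^2
\quad\text{in }C^\infty_{\mathrm{loc}}.
\]
Each fraction in parentheses lies in $[0,1/x_k]$. So the limit lies between
$\frac23\tau_\infty$ and $\tau_\infty$, which contradicts the choice of $X_\nu$.

For the second assertion we write the curvature in local coordinates as
\[
R_G(v)=-\partial_v\partial_{\bar v}G(v,\bar v)
+\sup_w\big(2\operatorname{Re}\partial_vG(v,\bar w)-G(w,\bar w)\big).
\]
This is a supremum of linear functions of $G$, which gives the familiar
subadditivity of $R_G$ (cf.\ \cite{wu}). With (F3) we get
\begin{equation}\label{sub}
R_{\tau+Ch}(v)\leq R_\tau(v)-cC\,h(v)^2.
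\end{equation}
If the assertion fails, there are $C_\nu\to\infty$ and $v_\nu$ with
$\tau(v_\nu)=1$ and $R_{\tau+C_\nu h}(v_\nu)\geq-1/\nu$. The curvature of $\tau$ is
bounded, so \eqref{sub} gives $h(v_\nu)\to0$ and $R_\tau(v_\nu)\geq-1/\nu$. Apply
Lemma \ref{limit} and write $v_\nu=\psi_{\nu*}w_\nu$. Along a subsequence
$w_\nu\to w$, where
\[
\tau_\infty(w)=1,\qquad h'(w)=0,\qquad R_{\tau_\infty}(w)\geq0.
\]
So $w$ is a nonzero vector with only $\zeta$-components. But $\tau_\infty$ is a
product metric, and each factor $\frac34x_k^{-2}|d\zeta_k|^2$ has constant negative
curvature. Hence $R_{\tau_\infty}(w)<0$, a contradiction. \qed

\section{The Slopes of Subsheaves of the Logarithmic Cotangent Bundle}

In this section we integrate the Bochner formula over $\M$. Forms and sheaves are
understood in the orbifold sense. We write $dd^c=\sqrt{-1}\partial\bar\partial$,
$\omega=\sqrt{-1}\kappa_{i\bar j}dz_i\wedge d\bar z_j$,
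$\Delta=\kappa^{i\bar j}\partial_i\partial_{\bar j}$ and
$\deg F=c_1(F)\cdot c_1(\bar E)^{n-1}$. The precise form of Theorem \ref{D} is the
following.

\begin{theorem}\label{stab}
The form $\omega$ defines a closed current on $\bar\M$ in the class
$2\pi c_1(\bar E)$, and this current dominates a smooth Hermitian metric. Every
coherent subsheaf $F\subset\bar E$ of rank $r$, with $0<r<n$, satisfies
$\deg F/r<\deg\bar E/n$.
\end{theorem}

\begin{rem}
This is the sense in which positivity is established in \cite{lsy2}. The
ampleness of $\det\bar E=13\lambda-\delta$ goes back to Mumford \cite{mu}, and we
do not use it.
\end{rem}

By Theorems \ref{A} and \ref{B}, the estimate \eqref{poin} also holds for
$\kappa$. In particular $\omega$ dominates a smooth Hermitian metric on $\bar\M$.
In this section norms are taken with respect to $\kappa$, so smooth forms on
$\bar\M$ are bounded.

Give $\mathcal O(D)$ a smooth metric for which its canonical section $s_D$
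satisfies $y:=-\log|s_D|\geq e$, and let $\rho=\log y$. Locally $y-\sum y_k$ is
smooth across $D$. So $|dy|=O(y)$ and $dd^cy$ is bounded. Thus $\rho$ is a proper
function on $\M$ with $d\rho$ and $dd^c\rho$ bounded. Also
$\int_\M\rho\,\omega^n<\infty$, because $\int^\infty y^{-2}\log y\,dy<\infty$. Let
$\chi_j=\chi(\rho-j)$, where $\chi$ is smooth and decreases from $1$ on
$(-\infty,0]$ to $0$ on $[1,\infty)$.

\begin{lemma}\label{stokes}
Let $f=O(\rho)$ be a smooth function on $\M$. Let $\Theta$ be a smooth
$(n-1,n-1)$-form on $\M$ with $\Theta$, $d\Theta$ and $dd^c\Theta$ bounded. Then
\[
\lim_{j\to\infty}\int_\M\chi_j\,dd^cf\wedge\Theta=\int_\M f\,dd^c\Theta.
\]
\end{lemma}

{\bf Proof.} The integral on the left equals $\int f\,dd^c(\chi_j\Theta)$. Its
integrand is dominated by a fixed multiple of $\rho\,\omega^n$ and converges
pointwise to $f\,dd^c\Theta$. \qed

\medskip
{\bf Proof of Theorem \ref{stab}.} Let $\theta\in2\pi c_1(\bar E)$ be the curvature
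form of a smooth metric on $\det\bar E$. The metric induced by $\kappa$ on this
line bundle has curvature $\omega$, and in it a local frame has norm comparable
to $\prod y_k$. Hence $\omega=\theta+dd^c\phi$ on $\M$ with $\phi=O(\rho)$. By Lemma
\ref{stokes}, the same identity holds between currents on $\bar\M$. This proves the
first assertion.

Let $\alpha$ be a smooth closed $(1,1)$-form on $\bar\M$. We apply the lemma to
$\phi$, with $\Theta=\alpha\wedge\theta^k\wedge\omega^{n-2-k}$ for
$0\leq k\leq n-2$ and with $\Theta=\omega^{n-1}$. This gives
\begin{equation}\label{deg}
\int_\M\alpha\wedge\omega^{n-1}=\int_{\bar\M}\alpha\wedge\theta^{n-1},
\qquad\int_\M\omega^n=\int_{\bar\M}\theta^n.
\end{equation}

The inclusion $F\subset\bar E$ defines a holomorphic section $\sigma$ of
$\Lambda^r\bar E\otimes(\det F)^{-1}$. Outside a proper analytic subset $Z$, the
sheaf $F$ is a subbundle and $\sigma$ spans $\Lambda^rF\otimes(\det F)^{-1}$. Give
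$\det F$ a smooth metric on $\bar\M$, with curvature form $\alpha$. Give
$\Lambda^r\bar E$ the metric induced by $\kappa$, and put $f=|\sigma|^2=O(y^{2n})$.
Since $\Ric(\kappa)=-\kappa$, the Bochner formula reads
\[
\Delta f=|\nabla\sigma|^2+qf,\qquad q=\operatorname{tr}_\omega\alpha-r.
\]
The function $q$ is bounded, and $W=f|\nabla\sigma|^2-|\partial f|^2$ is nonnegative
by the Cauchy-Schwarz inequality. For $\epsilon>0$ we have
$\log(f+\epsilon)=O(\rho)$ and
\[
\Delta\log(f+\epsilon)\geq\frac{qf}{f+\epsilon}+\frac{W}{(f+\epsilon)^2}.
\]
Integrate against $\chi_j\omega^n$ and let $j\to\infty$. The left side tends to $0$
by Lemma \ref{stokes}. Now let $\epsilon\to0$. By dominated and monotone
convergence and by \eqref{deg},
\[
(2\pi)^n\big(n\deg F-r\deg\bar E\big)=\int_\M q\,\omega^n
\leq-\int_{\{f>0\}}\frac{W}{f^2}\,\omega^n.
\]

It remains to exclude $W\equiv0$. In that case every covariant derivative of
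$\sigma$ is a multiple of $\sigma$ off $Z$, so $F$ is parallel there. Lift the
orthogonal projection onto $F$ to $\T$. Off the preimage of $Z$ it is parallel,
hence holomorphic, and it is bounded. By Riemann's extension theorem and
continuity, it extends to a parallel projection on all of $\T$. The de Rham
theorem for complete simply connected K\"ahler manifolds now gives a
biholomorphism $\T\cong M_1\times M_2$, with both factors of positive dimension.

The Kobayashi norm of a product is the maximum of the norms of the two components.
Its dual is therefore the sum of the dual norms. Take nonzero
$\varphi_1,\varphi_2\in Q(X)$ which are pulled back from $M_1$ and $M_2$
respectively. By (F2),
\[
\int_X|\varphi_1+\varphi_2|=\int_X|\varphi_1|+\int_X|\varphi_2|.
\]
So the meromorphic function $\varphi_1/\varphi_2$ is real away from its poles, and
hence constant. This is impossible, as $\varphi_1$ and $\varphi_2$ are linearly
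independent. \qed

\section{The Derivatives of the K\"ahler-Einstein Metric}

In this section we use only \eqref{ke} and the Einstein equation. The background
metric is the flat metric of a Bers chart, so one application of the maximum
principle on a ball is enough to make the problem linear. By Lemma \ref{crit} and
\eqref{ke}, Theorem \ref{E} is a consequence of the following estimate.

\begin{theorem}
Each derivative of $\kappa$ is bounded on $B_{1/8}$, uniformly over all Bers
charts.
\end{theorem}

{\bf Proof.} We work on $B_{1/2}$, where $\kappa\asymp I$. Let
$\Gamma^i_{jk}=\kappa^{i\bar l}\partial_j\kappa_{k\bar l}$. We regard $\Gamma$ as a
tensor, the difference between the connection $\nabla$ of $\kappa$ and the flat
connection. Put
\[
S=|\Gamma|_\kappa^2,\qquad T=\sum_k\kappa_{k\bar k}.
\]
Recall that $u=\log\det\kappa$ satisfies $u_{i\bar j}=\kappa_{i\bar j}$. Applying
$\sum_k\partial_k\partial_{\bar k}$ to the equation $u=\log\det(u_{i\bar j})$, we get
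\begin{equation}\label{trace}
\Delta T=T+\sum_k\kappa^{i\bar q}\kappa^{p\bar j}\,
\partial_k\kappa_{i\bar j}\,\partial_{\bar k}\kappa_{p\bar q}\geq cS.
\end{equation}

Up to sign, $\nabla_{\bar q}\Gamma=\partial_{\bar q}\Gamma$ is the curvature tensor.
The Ricci tensor is parallel, so the second Bianchi identity gives
$\kappa^{p\bar q}\nabla_p\nabla_{\bar q}\Gamma=0$. Exchanging the two derivatives
produces one Ricci term for each index: $-\Gamma$ for each of the two lower indices
and $+\Gamma$ for the upper one. Thus
$\kappa^{p\bar q}\nabla_{\bar q}\nabla_p\Gamma=-\Gamma$, and we obtain Calabi's
identity
\[
\Delta S=|\nabla\Gamma|^2-S,
\]
where $|\nabla\Gamma|^2$ includes the derivatives of both types.

Fix a smooth function $0\leq\eta\leq1$ with compact support in $B_{1/2}$ and equal
to $1$ on $B_{1/4}$. The operator $\Delta$ has no first order terms, so
$|\Delta(\eta^2)|\lesssim1$. Also $|\partial S|\leq2|\nabla\Gamma|\sqrt S$. Hence
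\[
\Delta(\eta^2S)\geq\eta^2|\nabla\Gamma|^2-A_1\eta|\nabla\Gamma|\sqrt S-A_1S
\geq-A_2S.
\]
By \eqref{trace}, the function $\eta^2S+A_3T$ is $\Delta$-subharmonic for
$A_3=A_2/c$. On $\partial B_{1/2}$ it equals $A_3T\lesssim1$. So $S\lesssim1$ on
$B_{1/4}$, which is a uniform $C^1$ bound for $\kappa$.

Finally, for each real coordinate $x$, the function
$u_x=\kappa^{i\bar j}\partial_x\kappa_{i\bar j}$ is now uniformly bounded on
$B_{1/4}$, and it solves the linear equation
\[
\kappa^{i\bar j}\partial_i\partial_{\bar j}u_x=u_x.
\]
By the interior Schauder estimates \cite[Chapter 6]{gt}, a $C^{k,1/2}$ bound for
$\kappa$ on a ball gives a $C^{k+2,1/2}$ bound for $u_x$ on any smaller ball. Since
$\partial_x\kappa_{i\bar j}=(u_x)_{i\bar j}$, this is a $C^{k+1,1/2}$ bound for
$\kappa$. We start with $k=0$ and use radii decreasing from $1/4$ to $1/8$. The
theorem follows by induction. \qed

\begin{thebibliography}{99}

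\bibitem{aw} L. Ahlfors and G. Weill. A uniqueness theorem for Beltrami equations.
{\em Proc. Amer. Math. Soc.}, 13:975--978, 1962.

\bibitem{bmw} K. Burns, H. Masur, and A. Wilkinson. The Weil-Petersson geodesic
flow is ergodic. {\em Ann. of Math. (2)}, 175:835--908, 2012.

\bibitem{cy} S. Y. Cheng and S.-T. Yau. On the existence of a complete K\"ahler
metric on noncompact complex manifolds and the regularity of Fefferman's equation.
{\em Comm. Pure Appl. Math.}, 33:507--544, 1980.

\bibitem{dw} G. Daskalopoulos and R. Wentworth. Classification of Weil-Petersson
isometries. {\em Amer. J. Math.}, 125:941--975, 2003.

\bibitem{gt} D. Gilbarg and N. S. Trudinger. {\em Elliptic partial differential
equations of second order}. Springer, second edition, 1983.

\bibitem{gu} H. Guenancia. Semistability of the tangent sheaf of singular
varieties. {\em Algebr. Geom.}, 3:508--542, 2016.

\bibitem{ko} S. Kobayashi. {\em Differential geometry of complex vector bundles}.
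Princeton University Press, 1987.

\bibitem{lsy1} K. Liu, X. Sun, and S.-T. Yau. Canonical metrics on the moduli space
of Riemann surfaces I. {\em J. Differential Geom.}, 68:571--637, 2004.

\bibitem{lsy2} K. Liu, X. Sun, and S.-T. Yau. Canonical metrics on the moduli space
of Riemann surfaces II. {\em J. Differential Geom.}, 69:163--216, 2005.

\bibitem{ma} H. Masur. Extension of the Weil-Petersson metric to the boundary of
Teichm\"uller space. {\em Duke Math. J.}, 43:623--635, 1976.

\bibitem{mc} C. T. McMullen. The moduli space of Riemann surfaces is K\"ahler
hyperbolic. {\em Ann. of Math. (2)}, 151:327--357, 2000.

\bibitem{mz} R. Melrose and X. Zhu. Boundary behaviour of Weil-Petersson and fiber
metrics for Riemann moduli spaces. arXiv:1606.01158.

\bibitem{my} N. Mok and S.-T. Yau. Completeness of the K\"ahler-Einstein metric on
bounded domains and the characterization of domains of holomorphy by curvature
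conditions. {\em Proc. Sympos. Pure Math.}, 39, Part 1:41--59, 1983.

\bibitem{mu} D. Mumford. Stability of projective varieties. {\em Enseign. Math.
(2)}, 23:39--110, 1977.

\bibitem{pss} D. H. Phong, N. Sesum, and J. Sturm. Multiplier ideal sheaves and the
K\"ahler-Ricci flow. {\em Comm. Anal. Geom.}, 15:613--632, 2007.

\bibitem{ro} H. L. Royden. Automorphisms and isometries of Teichm\"uller space. In
{\em Advances in the theory of Riemann surfaces}, Ann. of Math. Studies 66, pages
369--383, 1971.

\bibitem{sw} M. Sherman and B. Weinkove. Interior derivative estimates for the
K\"ahler-Ricci flow. {\em Pacific J. Math.}, 257:491--501, 2012.

\bibitem{w1} S. A. Wolpert. Chern forms and the Riemann tensor for the moduli space
of curves. {\em Invent. Math.}, 85:119--145, 1986.

\bibitem{w2} S. A. Wolpert. The Bers embeddings and the Weil-Petersson metric.
{\em Duke Math. J.}, 60:497--508, 1990.

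\bibitem{w3} S. A. Wolpert. Geometry of the Weil-Petersson completion of
Teichm\"uller space. In {\em Surveys in differential geometry VIII}, pages
357--393. International Press, 2003.

\bibitem{w4} S. A. Wolpert. Equiboundedness of the Weil-Petersson metric.
{\em Trans. Amer. Math. Soc.}, 369:5871--5887, 2017.

\bibitem{wu} H. Wu. A remark on holomorphic sectional curvature. {\em Indiana Univ.
Math. J.}, 22:1103--1108, 1973.

\bibitem{ya} S. Yamada. On the geometry of Weil-Petersson completion of
Teichm\"uller spaces. {\em Math. Res. Lett.}, 11:327--344, 2004.

\bibitem{yau} S.-T. Yau. A general Schwarz lemma for K\"ahler manifolds.
{\em Amer. J. Math.}, 100:197--203, 1978.

\bibitem{y1} S.-K. Yeung. Quasi-isometry of metrics on Teichm\"uller spaces.
{\em Int. Math. Res. Not.}, (4):239--255, 2005.

\bibitem{y2} S.-K. Yeung. Geometry of domains with the uniform squeezing property.
{\em Adv. Math.}, 221:547--569, 2009.

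\end{thebibliography}
\end{document}
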